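\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Jacobi symbol determinants and seventh powers]
{On determinants with Jacobi symbol entries\\ and sums of seventh powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Determinants, Jacobi symbols, character sums, power sums.
\newline\indent 2020 {\it Mathematics Subject Classification}.
Primary 11C20, 11T24; Secondary 11T06, 15A15.}

\begin{abstract}
Krachun, Petrov, Sun and Vsemirnov proved that, for eight pairs $(c,d)$, the
determinants with entries $(\frac{i^2+cij+dj^2}{n})$ vanish unless a specified
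one of $-1,-2,-3,-7$ is a quadratic residue modulo $n$. We give a short
self-contained proof of their theorem. It uses no elliptic curves, no
congruences for binomial sums and no quoted evaluations of character sums.
The hardest case, that of $-7$, is settled by counting in two ways the monic
cubics over $\F_p$ whose roots $x,y,z$ satisfy $x^7+y^7+z^7=0$. We also shorten
the proof of their result on the pairs $(10,9)$ and $(5,5)$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $\F_q$ is the field with $q$ elements, and
$\chi$ is the Legendre symbol $(\frac{\cdot}{p})$ regarded as a function on
$\F_p$. An integer is a \emph{quadratic residue} modulo $n$ if it is coprime to
$n$ and congruent to a square modulo $n$.

Following Chapman's work \cite{Ch} on matrices of Legendre symbols, Z.-W. Sun
\cite{S19} considered the determinants
\begin{align*}
(c,d)_n&=\det\left[\jac{i^2+cij+dj^2}{n}\right]_{1\le i,j\le n-1},\\
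[c,d]_n&=\det\left[\jac{i^2+cij+dj^2}{n}\right]_{0\le i,j\le n-1},
\end{align*}
where $c,d\in\Z$, $n>1$ is odd, and $(\frac{\cdot}{n})$ is the Jacobi symbol.
He proved that $(c,d)_n=0$ when $(\frac dn)=-1$, and he predicted several other
cases of vanishing. Our aim is a simple proof of the following theorem of
Krachun, Petrov, Sun and Vsemirnov \cite[Theorem 1.1]{KPSV}.

\begin{theorem}\label{main}
Let $m\in\{1,2,3,7\}$, and let $(c,d)$ be either of the pairs below $m$ in the
table
\begin{equation}\label{table}
\begin{array}{c|cccc}
m&1&2&3&7\\ \hline
\text{first pair}&(3,2)&(4,2)&(3,3)&(21,112)\\
\text{second pair}&(6,1)&(8,8)&(6,-3)&(42,-7)
\end{array}
\end{equation}
Then $(c,d)_n=[c,d]_n=0$ for every odd $n>1$ modulo which $-m$ is not a
quadratic residue.
\end{theorem}

If $n\equiv3\pmod4$, then $-1$ is not a quadratic residue modulo $n$. If
moreover $m\in\{2,3,7\}$ and $-m$ is a quadratic residue, then
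$(\frac mn)=-1$, and Sun's result applies to $d=m,4m,16m$. Thus, as noted in
\cite{KPSV}, the theorem settles \cite[Conjecture 4.8(ii)]{S19}.

\begin{corollary}
If $n>0$ and $n\equiv3\pmod4$, then $(3,2)_n$, $[3,2]_n$, $(6,1)_n$,
$[6,1]_n$, $(4,2)_n$, $(8,8)_n$, $(3,3)_n$ and $(21,112)_n$ are all zero.
\end{corollary}

The substance of Theorem \ref{main} is the vanishing of the sums
\[
S_p(c,d)=\sum_{x\in\F_p}\chi\bigl(x(x^2+cx+d)\bigr).
\]
In \cite{KPSV}, a congruence for truncated sums of
$\binom{4k}{2k}\binom{2k}{k}(x/64)^k$ links the two rows of \eqref{table} and
handles $m=2$. The cases $m=1,3$ are taken from known evaluations of Jacobsthal
sums, and the case $m=7$ from Rajwade's evaluation \cite{R} of $S_p(21,112)$,
which rests on complex multiplication. A second route is to recognize that
$y^2=x(x^2+cx+d)$ has complex multiplication and to quote Deuring's reduction
theorem. Wu \cite{Wu} treated the pair $(6,1)$ along these lines, and Li and
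Yan \cite[Section 3.1]{LY} treated six of the other pairs. On both routes the
case $m=7$ is left to the theory of elliptic curves. We replace that theory by
the following count.

\begin{theorem}\label{count}
Let $p\ne7$ be an odd prime. Let $N_p$ be the number of monic cubics over
$\F_p$ whose roots $x,y,z$, taken with multiplicity in an algebraic closure,
satisfy $x^7+y^7+z^7=0$.

{\rm (i)} We have $N_p=p^2+(p-1)\chi(-7)S_p(21,112)$.

{\rm (ii)} If $\chi(-7)=-1$, then $N_p=p^2$.
\end{theorem}

After this, changes of variable give all the sums that Theorem \ref{main}
requires.

\begin{theorem}\label{sums}
Let $m$ and $(c,d)$ be as in Theorem \ref{main}. Then $S_p(c,d)=0$ for every
odd prime $p$ with $(\frac{-m}{p})\ne1$.
\end{theorem}

Theorem \ref{sums} is known (cf.\ \cite[Theorems 1.2 and 1.3]{KPSV}). Our
contribution is its proof by way of Theorem \ref{count}, for which we know no
earlier source. The classical ingredients are credited in the remarks below.
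The earlier methods also evaluate $S_p(c,d)$ when $(\frac{-m}{p})=1$; these
values are not needed for Theorem \ref{main}, and we do not obtain them.

For completeness we also prove \cite[Theorem 1.4]{KPSV}, in the stronger form
recorded after its statement there.

\begin{theorem}\label{quintic}
Suppose that $(c,d)=(10,9)$ and $p\equiv5\pmod{12}$, or that $(c,d)=(5,5)$ and
$p\equiv13,17\pmod{20}$. Then
\begin{equation}\label{U}
\sum_{x\in\F_p}\chi(x^5+cx^3y+dxy^2)=0\quad\text{for all } y\in\F_p,
\end{equation}
and $(c,d)_p=[c,d]_p=0$.
\end{theorem}

Sections 2 and 3 make up the proof of Theorem \ref{main}, and Section 4 deals
with Theorem \ref{quintic}. We assume only quadratic reciprocity, the Chinese
Remainder Theorem, and basic facts on finite fields and symmetric polynomials.
In particular, we often use that $\sum_{x\in\F_p}\chi(x)=0$, and that a
quadratic with discriminant $\Delta$ has $1+\chi(\Delta)$ distinct roots in
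$\F_p$.

\section{Proof of Theorem 1.2}

For a monic $f\in\F_p[T]$, let $s_k=s_k(f)\in\F_p$ be the sum of the $k$th
powers of the roots of $f$, counted with multiplicity.

\begin{lemma}\label{newton}
If $f=T^3-aT^2+bT-(ab-r)$, then
\begin{equation}\label{s7}
s_7(f)=a^7-7r(a^4-a^2b+b^2-ar).
\end{equation}
\end{lemma}

\begin{proof}
Starting from $s_0=3$, $s_1=a$ and $s_2=a^2-2b$, the recurrence
$s_k=as_{k-1}-bs_{k-2}+(ab-r)s_{k-3}$ gives
\begin{align*}
s_3&=a^3-3r, & s_4&=a^4+2b^2-4ar,\\
s_5&=a^5-5a^2r+5br, & s_6&=a^6-2b^3-6a^3r+6abr+3r^2,
\end{align*}
and then \eqref{s7}.
\end{proof}

\begin{remark}
This identity, and the normalization $a=1$ used below, come from the classical
proofs of Fermat's Last Theorem for the exponent $7$ (Lam\'e, Lebesgue,
Genocchi). See Lemmermeyer \cite[Section 6]{Le}, where they lead over
$\mathbb Q$ to the curve $y^2=x(x^2-147x+5488)$. This is the quadratic twist by
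$-7$ of $y^2=x(x^2+21x+112)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{count}]
(i) Each monic cubic has the form in Lemma \ref{newton} for exactly one triple
$(a,b,r)\in\F_p^3$. For $a=0$, the equation $s_7=0$ says that $rb^2=0$, and it
has $2p-1$ solutions. For each $a\ne0$, replacing $(b,r)$ by $(a^2b,a^3r)$
turns it into
\[
7r(b^2-b+1-r)=1.
\]
Here $r\ne0$, so we may write $r=-x/28$ with $x\in\F_p\setminus\{0\}$.
Completing the square in $b$, we get
\[
(2b-1)^2=4r-3+\frac{4}{7r}=-\frac{x^2+21x+112}{7x}.
\]
Each $x\ne0$ therefore gives $1+\chi(-7)\chi(x(x^2+21x+112))$ values of $b$.
Hence
\begin{align*}
N_p&=2p-1+(p-1)\bigl(p-1+\chi(-7)S_p(21,112)\bigr)\\
&=p^2+(p-1)\chi(-7)S_p(21,112).
\end{align*}

(ii) By Euler's criterion and quadratic reciprocity,
\[
p^3\equiv\jac p7=\jac{-7}{p}=-1\pmod 7.
\]
So $7\nmid p^3-1$, and $x\mapsto x^7$ permutes both $\F_{p^3}$ and $\F_p$.
Exactly $p^2$ monic cubics satisfy $s_1=0$. We divide the monic cubics into two
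classes, and show that in each class $s_7=0$ has as many solutions as $s_1=0$.

The first class consists of the cubics $f=(T-x)(T-y)(T-z)\in\F_p[T]$ with
$x,y,z\in\F_{p^3}$. For such an $f$ put
\[
f^*=(T-x^7)(T-y^7)(T-z^7).
\]
The coefficients of $f^*$ are symmetric in $x,y,z$, so they lie in $\F_p$, and
$f^*$ is again in the first class. Seventh roots in $\F_{p^3}$ are unique, so
$f^*$ determines $f$. Thus $f\mapsto f^*$ permutes the class, and
$s_7(f)=s_1(f^*)$ gives the claim.

An irreducible cubic splits in $\F_{p^3}$, while an irreducible quadratic does
not. So the remaining cubics are the products $f=(T-x)g$, where $x\in\F_p$ and
$g$ is a monic irreducible quadratic over $\F_p$; both $x$ and $g$ are
determined by $f$. Now $s_k(f)=x^k+s_k(g)$. For each $g$ this vanishes for
exactly one $x\in\F_p$, whether $k=1$ or $k=7$. The claim holds for this class
too, and so $N_p=p^2$.
\end{proof}

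\begin{remark}
Raising the roots of a polynomial to a fixed power is the idea behind Dickson
polynomials in one and several variables (cf.\ \cite[Chapter 7]{LN}). When
$p\equiv-1\pmod7$, the map $f\mapsto f^*$ does not permute the set of all monic
cubics. This is why the second class is counted separately.
\end{remark}

\section{Proofs of Theorems 1.3 and 1.1}

\begin{lemma}\label{change}
For all $c,d,\lambda\in\F_p$ we have
\begin{align}
S_p(\lambda c,\lambda^2d)&=\chi(\lambda)S_p(c,d),\label{scale}\\
S_p(c,d)&=S_p(-2c,c^2-4d).\label{dual}
\end{align}
\end{lemma}

\begin{proof}
Both sides of \eqref{scale} are zero if $\lambda=0$. Otherwise, replace $x$ by
$\lambda x$ in the sum on the left.

For \eqref{dual}, add up $\chi(t)$ over all $(x,t)\in\F_p^2$ with
$x^2+cx+d=tx$. The pairs with $x=0$ contribute zero, since either no $t$ or
every $t$ occurs. Each $x\ne0$ determines $t$, and
$\chi(t)=\chi(x(x^2+cx+d))$. So the total is $S_p(c,d)$. Fixing $t$ instead,
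we find that the total is
\[
\sum_{t\in\F_p}\chi(t)\bigl(1+\chi((t-c)^2-4d)\bigr)=S_p(-2c,c^2-4d).
\qedhere
\]
\end{proof}

\begin{remark}
Identity \eqref{dual} is a case of a classical transformation formula
(cf.\ Williams \cite{W70}), and it reflects the usual $2$-isogeny. We claim no
novelty for the cases $m=1,2,3$ below. The arguments for $m=1,3$ are standard.
Up to sign, $S_p(4,2)$ is Brewer's sum, and Williams \cite{W78} gave a very
short proof of its vanishing.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sums}]
If $(c,d)$ is the first pair in a column of \eqref{table}, then the second is
$(2c,c^2-4d)$, and $S_p(2c,c^2-4d)=\chi(-1)S_p(c,d)$ by Lemma \ref{change}.
So it is enough to treat the first pairs.

\smallskip
{\it Case} 1. $m=1$. Putting $y=x+1$ gives $S_p(3,2)=\sum_y\chi(y^3-y)$. As
$\chi(-1)=-1$, the terms for $y$ and $-y$ cancel.

\smallskip
{\it Case} 2. $m=2$. By Lemma \ref{change},
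\[
S_p(4,2)=S_p(-8,8)=\chi(-2)S_p(4,2)=-S_p(4,2).
\]

{\it Case} 3. $m=3$. Here $3\nmid p-1$, so $x(x^2+3x+3)=(x+1)^3-1$ runs through
$\F_p$ as $x$ does. Hence $S_p(3,3)=0$.

\smallskip
{\it Case} 4. $m=7$. For $p=7$ the sum is $\sum_x\chi(x^3)=0$. For $p\ne7$,
comparing the two parts of Theorem \ref{count} gives $S_p(21,112)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $p^2\mid n$ for some prime $p$, then $n$ and $n/p$ have the same prime
divisors, so $(\frac an)$ depends only on $a$ modulo $n/p$. The rows $i=1$ and
$i=1+n/p\le n-1$ then coincide in both matrices, and we are done.

Now let $n$ be squarefree. By the Chinese Remainder Theorem, $n=pk$ for some
prime $p$ with $(\frac{-m}{p})\ne1$. Since $p\nmid k$, the set
\[
I=\{i:\ 0\le i\le n-1,\ i\equiv1\ (\mathrm{mod}\ k)\}
\]
is a complete system of residues modulo $p$. For every integer $j$,
\[
\sum_{i\in I}\jac ip\jac{i^2+cij+dj^2}{n}
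=\jac{1+cj+dj^2}{k}S_p(cj,dj^2)=0
\]
by \eqref{scale} and Theorem \ref{sums}. This is a linear relation among the
rows, in which row $1$ has coefficient $1$ and row $0$ has coefficient $0$.
Hence both matrices are singular.
\end{proof}

\begin{remark}
The equal rows for non-squarefree $n$, and the use of quadratic symbols as
coefficients, are taken from \cite{KPSV}. Li and Yan \cite[Section 2]{LY} also
lift a relation from a single prime divisor of $n$.
\end{remark}

\section{Proof of Theorem 1.4}

\begin{proof}[Proof of Theorem \ref{quintic}]
Let $U(y)$ be the sum in \eqref{U}. In both cases $\chi(-1)=1$, so
\[
U(j)=2\sum_{x=1}^{(p-1)/2}\chi(x)\,\chi\bigl((x^2)^2+cx^2j+dj^2\bigr).
\]
Thus \eqref{U} is a nontrivial relation among the rows indexed by the nonzero
squares, and it implies that $(c,d)_p=[c,d]_p=0$. As
$U(0)=\sum_x\chi(x^5)=0$, it remains to prove that $U(y)=0$ for $y\ne0$.

\smallskip
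{\it Case} 1. $(c,d)=(10,9)$ and $p\equiv5\pmod{12}$.

For $x\ne0$, replacing $x$ by $3y/x$ multiplies $x^5+10x^3y+9xy^2$ by
$(3y)^3/x^6$. Hence $U(y)=\chi(3y)U(y)$, and we may assume that $3y=b^2$ with
$b\in\F_p\setminus\{0\}$. For $t\in\F_p$ put
\[
G(t)=\sum_{x\in\F_p}\chi\bigl((x+t)^6-(x-t)^6\bigr).
\]
The binomial theorem gives $G(b)=\chi(12b)U(y)$. Also $G(0)=0$, and replacing
$x$ by $tx$ shows that $G(t)=G(1)$ for $t\ne0$. We sum over $t$, put $u=x+t$
and $v=x-t$, and use that cubing permutes $\F_p$. This yields
\[
(p-1)G(b)=\sum_{u,v\in\F_p}\chi(u^6-v^6)=\sum_{u,v\in\F_p}\chi(u^2-v^2)
=\Bigl(\sum_{w\in\F_p}\chi(w)\Bigr)^2=0.
\]

{\it Case} 2. $(c,d)=(5,5)$ and $p\equiv13,17\pmod{20}$.

Since $5\nmid p^2-1$, fifth roots in $\F_{p^2}$ are unique. Raising the roots
to the fifth power is therefore an injective operation on the monic quadratics
over $\F_p$. It sends $T^2-xT-y$ to
\[
T^2-(x^5+5x^3y+5xy^2)T-y^5.
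\]
So for fixed $y$ the map $x\mapsto x^5+5x^3y+5xy^2$ permutes $\F_p$, and
$U(y)=0$.
\end{proof}

\begin{remark}
This proof condenses that of \cite[Section 4]{KPSV}, where the inversion, the
difference of sixth powers and the Dickson polynomial of degree five already
appear. The sum over $t$ replaces the chain of fractional linear substitutions
used there, and Case 2 includes a proof of Dickson's permutation property.
\end{remark}

\end{document}
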